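\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}

\begin{document}

\title[Odd singular integrals, $\beta$-numbers and the heat flow]{A heat flow proof of the $L^2$-boundedness of singular integrals with odd kernels under a condition on $\beta$-numbers}
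\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finite measure in $\R^d$ with polynomial growth of degree $n$. Girela-Sarri\'on proved that a Carleson condition on the $\beta$-numbers of $\mu$ makes every singular integral with an odd $\mathcal C^2$ Calder\'on-Zygmund kernel bounded in $L^2(\mu)$. We give a short proof of this theorem, based on an identity for the heat flow of $\mu$. It uses no corona decomposition, no stopping times and no estimate for singular integrals on Lipschitz graphs. The only substantial result that we quote is the non-homogeneous $T(1)$ theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le n<d$. Let $\mathcal K^n(\R^d)$ be the class of odd $\mathcal C^2$ functions $K\colon\R^d\setminus\{0\}\to\R$ such that
\begin{equation}\label{eq:kernel}
|\nabla^lK(x)|\le \frac{C_K}{|x|^{n+l}},\qquad l=0,1,2.
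\end{equation}
The singular integral $T$ with kernel $K(x-y)$ acts on a finite signed measure $\nu$ through its truncations
\[
T_\epsilon\nu(x)=\int_{|x-y|>\epsilon}K(x-y)\,d\nu(y),\qquad\epsilon>0.
\]
Given a positive measure $\mu$, one says that $T_\mu$ is bounded in $L^2(\mu)$ if the operators $f\mapsto T_\epsilon(f\mu)$ are bounded there uniformly in $\epsilon$.

The measure $\mu$ has polynomial growth of degree $n$, with constant $c_0$, if $\mu(B(x,r))\le c_0r^n$ for all $x$ and $r$. Its densities and its $\beta$-numbers are
\[
\theta_\mu(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad
\beta_\mu(x,r)^2=\inf_L\frac1{r^n}\int_{B(x,r)}\Big(\frac{\dist(y,L)}r\Big)^2d\mu(y),
\]
where $L$ runs over the affine $n$-planes.

For $n$-AD-regular measures, the link between these numbers and singular integrals is part of the theory of David and Semmes \cite{DS}. Without regularity, Tolsa \cite{T04} showed that, for non-atomic measures in the plane, the boundedness of the Cauchy transform implies that of all operators with smooth odd kernels. Azzam and Tolsa \cite{AT} later estimated the Cauchy transform by $\beta$-numbers. Combining the methods of these two papers, Girela-Sarri\'on \cite{G} obtained the following result.\footnote{For $n=d$ the measure has bounded Lebesgue density and the statement is classical.}

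\begin{theorem}\label{th:main}
Let $\mu$ be a finite Radon measure in $\R^d$ with polynomial growth of degree $n$. Suppose that there is a constant $c_1$ such that every ball $B\subset\R^d$ satisfies
\begin{equation}\label{eq:carleson}
\int_B\int_0^{r(B)}\beta_\mu(x,r)^2\,\theta_\mu(x,r)\,\frac{dr}r\,d\mu(x)\le c_1\,\mu(B).
\end{equation}
Then $T_\mu$ is bounded in $L^2(\mu)$ for every kernel in $\mathcal K^n(\R^d)$.
\end{theorem}

In \cite{G} this is applied to bound the Lipschitz harmonic capacity from below. Converse results are due to Jaye, Nazarov and Tolsa \cite{JNT} and, for the Riesz transform in codimension one, to D\k{a}browski and Tolsa \cite{DT}.

The proof in \cite{G} is the only one known to us. It relies on the corona decomposition of \cite{AT}, on the David-Mattila lattice, on suppressed operators, on the boundedness of $T$ on bi-Lipschitz images of $\R^n$, and on the non-homogeneous $T(1)$ theorem. Here we prove Theorem \ref{th:main} with the last of these tools alone.

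The argument has three parts. First, we convolve $\mu$ with a Gaussian and differentiate the integral of the cube of the result twice in time. This gives a square function estimate whose only error term is controlled by the $\beta$-numbers. Second, Poincar\'e's inequality turns that estimate into an approximation of $\mu$, in each ball, by a \emph{flat measure}, that is, a multiple of $\H^n$ on an $n$-plane. Third, we cut $K$ into dyadic pieces with two vanishing moments on every ray. These moments make the corresponding pieces of $T\mu$ quasiorthogonal, and we never have to compare the planes chosen in different balls.

The closest antecedent of the third part is Tolsa's paper \cite{T09}, itself inspired by Jones \cite{J}. There $T\mu$ is estimated, for AD-regular $\mu$, by quasiorthogonality and comparison with flat measures. Our coefficients $\alpha_B$ are a variant of the $\alpha$-numbers of \cite{T09}, whose packing condition is obtained there from Lipschitz graphs and corona decompositions. Several other devices are borrowed. Differentiating an entropy twice along a diffusion by Bochner's formula is a standard method; see \cite{V,Ni,ST}. The barycenter and covariance of a measure with a Gaussian weight are the basic objects of Eldan's stochastic localization \cite{E}. The comparison of volumes of simplices with $\beta$-numbers appears in \cite{LW}. The vector field in Lemma \ref{le:cancel} is modeled on the Irving-Kirkwood-Hardy formula for the stress tensor \cite{IK,H}.

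Section 2 contains the notation. The heat flow is studied in Section 3 and the flat measures are constructed in Section 4. In Section 5 we reduce Theorem \ref{th:main} to an estimate for $\|T_\epsilon\mu\|_{L^2(\mu)}$, which is proved in Sections 6--9.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item Unless we say otherwise, the constants in $\lesssim$ and $\approx$ depend only on $n$, $d$ and $C_K$.
\item Balls are open, $r(B)$ is the radius of $B$, and $\lambda B$ is the concentric ball of radius $\lambda r(B)$. On $n$-planes, $\H^n$ is Lebesgue measure.
\item We put $k=d-n$. For matrices, $|\cdot|$ is the Hilbert-Schmidt norm. If $P$ is an orthogonal projection, $P^\perp=I-P$.
\item Except in Theorem \ref{th:T1} and in the deduction of Theorem \ref{th:main} in Section 5, $\mu$ is a non-zero, \emph{compactly supported} measure with polynomial growth of degree $n$ and constant $c_0$. We write
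\[
\J(\mu)=\iint_0^\infty\beta_\mu(x,r)^2\,\theta_\mu(x,r)\,\frac{dr}r\,d\mu(x).
\]
\end{itemize}
Replacing $\mu$ by $r^{-n}\mu(r\,\cdot)$ and $K$ by $r^nK(r\,\cdot)$ does not change $c_0$ or $C_K$. All our estimates are invariant under this rescaling, so we often normalize a radius or a time to be $1$.

\subsection{The $T(1)$ theorem}
We use the theorem of Nazarov, Treil and Volberg \cite{NTV} in the form given in \cite[Theorem 1.1]{T01}. For odd kernels the weak boundedness condition is automatic, and the statement is as follows.

\begin{other}\label{th:T1}
Let $\mu$ be a finite measure with polynomial growth of degree $n$, and let $K\in\mathcal K^n(\R^d)$. Suppose that there are $\rho>1$ and $C$ such that
\[
\inf_{b\in\R}\int_Q|T_\epsilon\mu-b|\,d\mu\le C\mu(\rho Q)
\]
for all $\epsilon>0$ and all cubes $Q$. Then $T_\mu$ is bounded in $L^2(\mu)$.
\end{other}

\subsection{Gaussian averages}
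For $x\in\R^d$ and $t>0$, set
\[
u(x,t)=t^{-n/2}\int e^{-|x-y|^2/2t}\,d\mu(y),\qquad
\E h=\E_{x,t}h=\frac{t^{-n/2}}{u(x,t)}\int h(y)\,e^{-|x-y|^2/2t}\,d\mu(y).
\]
Thus $\E$ is the expectation for a probability measure in the variable $y$. Summing over annuli gives $u\lesssim c_0$. We define the following functions of $(x,t)$:
\[
m=\E y,\qquad \xi=\frac{m-x}{\sqrt t},\qquad A=\frac1t\,\E\big((y-m)\otimes(y-m)\big),\qquad a=\tr A-n.
\]
Then $\E|y-x|^2=t(\tr A+|\xi|^2)$, and differentiation under the integral sign gives
\begin{equation}\label{eq:derivatives}
\sqrt t\,\nabla\log u=\xi,\qquad t\,\nabla^2\log u=A-I,\qquad t\,\partial_t\log u=\tfrac12(a+|\xi|^2).
\end{equation}

For a flat measure, $A$ is the orthogonal projection onto the direction of the plane, and $A\xi=0$. To measure the failure of these properties, let $\lambda_1\ge\dots\ge\lambda_d\ge0$ be the eigenvalues of $A$, and put
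\[
\kappa^2=\sum_{i\le n}(\lambda_i-1)^2+\sum_{i>n}\lambda_i^2,\qquad\tau=\sum_{i>n}\lambda_i,\qquad q=\kappa^2+\tau+\xi\cdot A\xi.
\]
Expanding the squares, we find that every orthogonal projection $P$ of rank $n$ satisfies
\begin{equation}\label{eq:projection}
|A-P|^2-2\tr(P^\perp A)=|A-I|^2-k=\kappa^2-2\tau.
\end{equation}

We shall also need an elementary estimate, valid in any dimension. If $|x_0|\le R$ and $0<t\le1$, then
\begin{equation}\label{eq:tails}
t^{-d/2}\int_{B(0,R)}\Big(1+\frac{|x-y|^4}{t^2}\Big)e^{-|x-y|^2/2t}\,dx\le C_R\,e^{-|y-x_0|^2/4}\qquad\text{for all }y\in\R^d.
\end{equation}
Indeed, the integrand is at most $Ce^{-|x-y|^2/3}e^{-|x-y|^2/12t}$, and $e^{-|x-y|^2/3}\le C_Re^{-|y-x_0|^2/4}$ for $x\in B(0,R)$.

\section{A square function estimate for the heat flow}

For a function $F(x,t)$ we write
\[
[F]_t=t^{-k/2}\int_{\R^d}F(x,t)\,u(x,t)^3\,dx.
\]
The aim of this section is the following estimate.

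\begin{lemma}\label{le:square}
$\displaystyle\int_0^\infty[q]_t\,\frac{dt}t\lesssim c_0^2\|\mu\|+\J(\mu)$.
\end{lemma}

It rests on an identity and on a bound for an error term.

\begin{lemma}\label{le:identity}
Let $H(t)=[1]_t$ and $D=t\partial_t$. Then $H+|DH|\lesssim c_0^2\|\mu\|$, and
\begin{equation}\label{eq:identity}
D^2H-2DH=\big[\,a^2+2(\kappa^2-2\tau)+3\,\xi\cdot A\xi\,\big]_t.
\end{equation}
\end{lemma}

\begin{proof}
We compute at $t=1$. Since $\supp\mu$ is compact, $u$ has Gaussian decay in $x$ and the derivatives of $\log u$ grow at most polynomially, locally uniformly in $t$. This justifies the operations below. By \eqref{eq:derivatives} we have $\Div\xi=a-k$, and integration by parts gives
\begin{equation}\label{eq:parts}
[\Div Y+3\,\xi\cdot Y]=0
\end{equation}
for vector fields $Y$. Using \eqref{eq:derivatives}, and then \eqref{eq:parts} with $Y=F\xi$, we get
\[
D[F]=\big[DF+\tfrac12F(3a+3|\xi|^2-k)\big]=\big[DF+aF-\tfrac12\,\xi\cdot\nabla F\big].
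\]
In particular $DH=[a]$. Taking $Y=\xi$ shows that $[a]=[k-3|\xi|^2]$, so
\[
H+|DH|\lesssim c_0^2\int u\,\E(1+|y-x|^2)\,dx\approx c_0^2\|\mu\|.
\]

Next, $a=k+t\Delta\log u$. Hence \eqref{eq:derivatives} and Bochner's formula $\frac12\Delta|\xi|^2=|A-I|^2+\xi\cdot\nabla a$ yield
\[
Da=a-k+\tfrac12\Delta a+|A-I|^2+\xi\cdot\nabla a.
\]
Since $[\Delta a]=-3[\xi\cdot\nabla a]$ by \eqref{eq:parts}, it follows that
\[
D^2H=D[a]=\big[a^2+a-k+|A-I|^2-\xi\cdot\nabla a\big].
\]
Finally take $Y=A\xi$. As $A-I$ is a Hessian, $\Div(A\xi)=\xi\cdot\nabla a+\tr(A^2-A)$. Therefore
\[
-[\xi\cdot\nabla a]=\big[\tr(A^2-A)+3\,\xi\cdot A\xi\big]=\big[a-k+|A-I|^2+3\,\xi\cdot A\xi\big].
\]
The last two formulas and \eqref{eq:projection} give \eqref{eq:identity}.
\end{proof}

\begin{lemma}\label{le:volume}
Let $\Pi=\lambda_1\cdots\lambda_{n+1}$. Then $\displaystyle\int_0^\infty[\Pi]_t\,\frac{dt}t\lesssim\J(\mu)$.
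\end{lemma}

\begin{proof}
Take $t=1$ and fix $x$. Let $y_0,\dots,y_{n+1}$ be independent points with the law that defines $\E$, and let $V=|(y_1-y_0)\wedge\dots\wedge(y_{n+1}-y_0)|$. Fix $y_0$ and project the vectors $y_i-y_0$ onto the span of the first $n+1$ eigenvectors of $A$. The projections are independent, with a common matrix of second moments $M\ge\operatorname{diag}(\lambda_1,\dots,\lambda_{n+1})$. The square of their determinant is at most $V^2$, and its expectation is $(n+1)!\det M\ge\Pi$. Thus
\[
u^3\,\Pi\le u^{1-n}\int V^2\prod_{i=0}^{n+1}e^{-|x-y_i|^2/2}\,d\mu(y_i).
\]

Split this integral according to the least $R\in\{1,2,4,\dots\}$ such that $B(x,R)$ contains all the points. For a given $R$, some $y_j$ satisfies $e^{-|x-y_j|^2/2}\lesssim e^{-R^2/8}$. Moreover, for any $n$-plane $L$,
\[
V^2\lesssim R^{2n}\sum_i\dist(y_i,L)^2,
\]
because $V$ vanishes when the points are replaced by their projections onto $L$. For each pair $(i,j)$ choose three of the variables, including $y_i$ and $y_j$, and integrate them over $B(x,R)$. The other $n-1$ variables contribute at most $u^{n-1}$. We obtain
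\[
u^3\,\Pi\lesssim\sum_RR^{2n}e^{-R^2/8}\,\mu(B(x,R))^2\inf_L\int_{B(x,R)}\dist(y,L)^2\,d\mu(y).
\]
Since $B(x,R)\subset B(y,2R)$ for $y\in B(x,R)$, the right-hand side is bounded by a multiple of
\[
\sum_RR^{4n+2}e^{-R^2/8}\int_{B(x,R)}\beta_\mu(y,2R)^2\,\theta_\mu(y,2R)\,d\mu(y).
\]
Integrating in $x$ and rescaling, we get for every $t$
\[
[\Pi]_t\lesssim\sum_RR^{4n+2+d}e^{-R^2/8}\int\beta_\mu(y,2R\sqrt t)^2\,\theta_\mu(y,2R\sqrt t)\,d\mu(y).
\]
Now integrate with respect to $dt/t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:square}]
If $\lambda_n\le1/(16k)$, then $\tau\le1/16\le\kappa^2/4$. Otherwise $\tau\le k\lambda_{n+1}\le k(16k)^n\,\Pi$. In both cases $\tau\le\kappa^2/4+C\Pi$, so $\kappa^2-2\tau\ge\kappa^2/4+\tau-3C\Pi$. Then \eqref{eq:identity} gives
\[
\tfrac12[q]_t\le D(DH-2H)+6C[\Pi]_t.
\]
Integrate with respect to $dt/t$ over an arbitrary compact subinterval of $(0,\infty)$, and apply Lemmas \ref{le:identity} and \ref{le:volume}.
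\end{proof}

\section{Approximation by flat measures}

For $j\in\Z$, let $\B_j$ be the family of balls of radius $2^j$ centered at the points of $2^jd^{-1/2}\Z^d$, and let $\B=\bigcup_j\B_j$. The balls $\frac34B$, $B\in\B_j$, cover $\R^d$. For each fixed $\lambda$, the balls $\lambda B$, $B\in\B_j$, have bounded overlap.

\begin{lemma}\label{le:flat}
There is a constant $C_1=C_1(n,d)\ge3$ with the following property. To each $B\in\B$ one can assign a flat measure $\sigma_B=c_B\H^n\lfloor_{L_B}$, with $c_B\ge0$, and numbers $\alpha_B,\gamma_B\ge0$, so that
\begin{equation}\label{eq:packing}
\sum_{B\in\B}\gamma_B^2\lesssim c_0^2\|\mu\|+\J(\mu)
\end{equation}
and, with $r=r(B)$, $\ell_B=\dist(\cdot,L_B)$ and $M_B=\mu(3B)+c_Br^n$:
\begin{enumerate}
\item[(a)] For all $\varphi\in\mathcal C_c^2(3B)$ and $0<\delta\le1$,
\[
\Big|\int\varphi\,d(\mu-\sigma_B)\Big|\lesssim\alpha_Br^n\big(\delta^{-1}\|\varphi\|_\infty+\delta r^2\|\nabla^2\varphi\|_\infty\big).
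\]
\item[(b)] $M_B\lesssim\mu(C_1B)$.
\item[(c)] $\displaystyle\alpha_B^2M_B+c_B^2\int_{3B}(\ell_B/r)^2\,d\mu\lesssim\gamma_B^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\gamma_B^2=\int_0^{4r^2}\frac{\sqrt t}r\,[q\chi_{12B}]_t\,\frac{dt}t.
\]
Then \eqref{eq:packing} follows from Lemma \ref{le:square}, by bounded overlap and summation of a geometric series.

Fix $B$, assume $r=1$, and write $\gamma=\gamma_B$. Choose $(x_0,t_0)\in B\times[2,4]$ so that
\[
u_0^3\,q_0\lesssim\gamma^2,
\]
where $u_0$, $q_0$ and $\E_0$ stand for $u$, $q$ and $\E$ at $(x_0,t_0)$. Let $L=L_B$ be the plane through $m(x_0,t_0)$ parallel to the first $n$ eigenvectors of $A(x_0,t_0)$. Let $P$ be the orthogonal projection onto its direction, and put $\ell=\ell_B$. Then
\begin{equation}\label{eq:top}
\E_0\ell^2\le4q_0,\qquad\text{and}\qquad\int_{20B}h\,d\mu\lesssim u_0\,\E_0h\quad\text{for all }h\ge0.
\end{equation}

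\medskip\noindent\emph{Step 1: a trivial case.}
Suppose that $q_0\ge1/4$ or that $L\cap4B=\emptyset$. In the second case $\ell\ge1$ on $3B$. So in both cases \eqref{eq:top} gives $\mu(3B)\lesssim u_0\min(1,q_0)$. Hence $\mu(3B)^3\lesssim\gamma^2$, and we may take $c_B=0$ and $\alpha_B=\mu(3B)$.

From now on, assume that $q_0<1/4$ and that $L$ meets $4B$. At $(x_0,t_0)$ we then have $\tr A\lesssim1$ and $\lambda_n\ge1/2$. Also $|P\xi|^2\le2\,\xi\cdot A\xi\le1$ and $|P^\perp\xi|\le\ell(x_0)\le5$. Thus $\E_0|y-x_0|^2\lesssim1$, and Chebyshev's inequality provides $C_1$ such that $\mu(C_1B)\gtrsim u_0$. It follows that
\begin{equation}\label{eq:comparable}
u(x,t)\approx u_0\qquad\text{for }x\in12B,\ \tfrac12\le t\le1;
\end{equation}
the upper bound holds because $e^{-|x-y|^2/2t}\lesssim e^{-|y-x_0|^2/4}$ for such $x$ and $t$.

Place the origin at a point of $L\cap4B$, and write $z'=Pz$ and $z^\perp=P^\perp z$. With $\Omega=B(0,8)$, we have $3B\subset B(0,7)$ and $\Omega\subset12B$. By \eqref{eq:tails},
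\begin{equation}\label{eq:transfer}
t^{-k/2}\int_\Omega u\;\E\Big(\Big(1+\frac{|y-x|^4}{t^2}\Big)h(y)\Big)\,dx\lesssim u_0\,\E_0h\qquad\text{for }h\ge0,\ 0<t\le1.
\end{equation}
We set $\alpha=\alpha_B=\gamma u_0^{-1/2}$. Note that $u_0\,\E_0\ell\lesssim u_0q_0^{1/2}\lesssim\alpha$.

\medskip\noindent\emph{Step 2: the density near $L$ is almost constant.}
For $z\in\Omega$ and $0<t\le1$, put
\[
x=z'+\sqrt t\,z^\perp\in\Omega,\qquad F(z,t)=e^{|z^\perp|^2/2}\,u(x,t).
\]
This function would be constant if $\mu$ were a flat measure on $L$. We claim that there is $c\approx u_0$ such that
\begin{equation}\label{eq:constant}
\int_\Omega|F(z,t)-c|\,dz\lesssim\alpha\,t^{-1/2}\qquad\text{for }0<t\le1.
\end{equation}

Evaluate $u,\xi,A,a,m,q,\E$ at $(x,t)$, and let $\zeta=\xi+z^\perp=\xi'+m^\perp/\sqrt t$. By \eqref{eq:derivatives},
\[
\nabla_z\log F=\zeta'/\sqrt t+\zeta^\perp,\qquad t\,\partial_t\log F=\tfrac12(a+\xi\cdot\zeta).
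\]
Let $b=(q+t^{-1}\E\ell^2)^{1/2}$. Clearly $|m^\perp|/\sqrt t\le b$. Since $\tr(P^\perp A)\le t^{-1}\E\ell^2$, \eqref{eq:projection} gives $|A-P|^2\le2b^2$, and hence $|a|\lesssim b$. Furthermore $|\xi'|\lesssim b(1+|\xi|)$. This is obvious if $|A-P|\ge1$. Otherwise $A\le2I$, and
\[
|\xi'|\le|A\xi|+|A-P|\,|\xi|\le(2\,\xi\cdot A\xi)^{1/2}+\sqrt2\,b\,|\xi|.
\]
As $F\approx u$, we conclude that
\[
\sqrt t\,|\nabla_zF|+t\,|\partial_tF|\lesssim u\,b\,(1+|\xi|^2).
\]

To match the weight $u^3$ in the definition of $\gamma$, we compose $F$ with $\Phi(s)=\int_0^s\min(\lambda,u_0)\,d\lambda$. Let
\[
G=\Phi\circ F,\qquad g(t)=\int_\Omega\big(\sqrt t\,|\nabla_zG|+t\,|\partial_tG|\big)\,dz.
\]
We use $dz=t^{-k/2}dx$, the Cauchy-Schwarz inequality, the bound $|\xi|^4\le t^{-2}\E|y-x|^4$, and \eqref{eq:transfer} with $h=1$ and with $h=\ell^2$. This gives
\begin{align*}
g(t)&\lesssim\Big(t^{-k/2}\int_\Omega u\,(1+|\xi|^4)\,dx\Big)^{1/2}\Big(t^{-k/2}\int_\Omega\min(u,u_0)^2\,u\,b^2\,dx\Big)^{1/2}\\
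&\lesssim u_0^{1/2}\big([q\chi_{12B}]_t+t^{-1}u_0^3q_0\big)^{1/2}.
\end{align*}
By Cauchy-Schwarz again and the definition of $\gamma$,
\[
\int_{t/2}^1g(s)\,\frac{ds}s\lesssim u_0^{1/2}\gamma\,\big(t^{-1/4}+t^{-1/2}\big)\lesssim u_0\,\alpha\,t^{-1/2}.
\]
Define $c$ by requiring $\Phi(c)$ to be the mean of $G$ over $\Omega\times(\frac12,1)$. Then $c\approx u_0$ by \eqref{eq:comparable}, and consequently $|\Phi(s)-\Phi(c)|\gtrsim u_0|s-c|$ for all $s\ge0$. The $L^1$ Poincar\'e inequality on $\Omega\times(\frac12,1)$, followed by integration of the time derivative of $G$, yields
\[
u_0\int_\Omega|F(z,t)-c|\,dz\lesssim\int_\Omega|G(z,t)-\Phi(c)|\,dz\lesssim\int_{t/2}^1g(s)\,\frac{ds}s.
\]
This proves \eqref{eq:constant}.

\medskip\noindent\emph{Step 3: projection onto $L$.}
Take $c_B=(2\pi)^{-n/2}c$. Then $M_B\lesssim u_0\lesssim\mu(C_1B)$, which is (b), and (c) follows from \eqref{eq:top}. It remains to prove (a). Let $S=\{y:\ell(y)<8\}$, and compare
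\[
F(z,t)=t^{-n/2}\int e^{-|z'-y'|^2/2t}\exp\Big(\frac{z^\perp\cdot y^\perp}{\sqrt t}-\frac{|y^\perp|^2}{2t}\Big)\,d\mu(y)
\]
with
\[
w(z',t)=t^{-n/2}\int_Se^{-|z'-y'|^2/2t}\,d\mu(y).
\]
For $z\in\Omega$, the second exponential in $F$ differs from $1$ by at most $C\ell(y)/\sqrt t$. So, by \eqref{eq:tails} in dimension $n$, the points $y\in S$ contribute at most $Ct^{-1/2}u_0\,\E_0\ell$ to $\int_\Omega|F-w|\,dz$. By \eqref{eq:transfer}, the remaining points contribute at most $Cu_0\,\E_0\chi_{\R^d\setminus S}\le Cu_0\,\E_0\ell$. Together with \eqref{eq:constant}, this shows that
\[
\int_{L\cap B(0,7)}|w(\cdot,t)-c|\,d\H^n\lesssim\alpha\,t^{-1/2}.
\]

Consider the signed measure $\nu=P_\#(\mu\lfloor_S)-\sigma_B$ on $L$. The function $\nu_t=(2\pi)^{-n/2}(w(\cdot,t)-c)$ solves the heat equation $\partial_t\nu_t=\frac12\Delta_L\nu_t$ with initial datum $\nu$. Hence, for $\varphi\in\mathcal C_c^2(3B)$,
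\[
\Big|\int\varphi\,d\nu\Big|=\Big|\int_L\varphi\,\nu_{\delta^2}\,d\H^n-\frac12\int_0^{\delta^2}\!\!\int_L(\Delta_L\varphi)\,\nu_t\,d\H^n\,dt\Big|
\lesssim\alpha\big(\delta^{-1}\|\varphi\|_\infty+\delta\|\nabla^2\varphi\|_\infty\big).
\]
Finally, by \eqref{eq:top},
\[
\Big|\int\varphi\,d\mu-\int_S\varphi(y')\,d\mu(y)\Big|\le\|\nabla\varphi\|_\infty\int_{B(0,11)}\ell\,d\mu\lesssim\alpha\|\nabla\varphi\|_\infty.
\]
Since $\|\nabla\varphi\|_\infty\lesssim\delta^{-1}\|\varphi\|_\infty+\delta\|\nabla^2\varphi\|_\infty$ by Taylor's formula, (a) follows.
\end{proof}

\section{The main lemma}

As in \cite{G}, the theorem is a consequence of an estimate for $T_\epsilon\mu$.

\begin{lemma}[Main Lemma]\label{le:main}
Let $\mu$ be a compactly supported measure with polynomial growth of degree $n$ and constant $c_0$, and let $K\in\mathcal K^n(\R^d)$. Then, for all $\epsilon>0$,
\[
\|T_\epsilon\mu\|_{L^2(\mu)}^2\lesssim c_0^2\|\mu\|+\J(\mu).
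\]
\end{lemma}

Let us deduce Theorem \ref{th:main}, allowing the constants to depend also on $c_0$ and $c_1$. Let $\mu$ be as in the theorem, and let $B$ be a ball. Restricting a measure decreases $\beta$ and $\theta$. Moreover,
\[
\beta_{\mu\lfloor_B}(x,r)^2\le\theta_{\mu\lfloor_B}(x,r)\le c_0\,(r(B)/r)^n.
\]
Using \eqref{eq:carleson} for $r\le r(B)$ and this bound for $r>r(B)$, we find that $\J(\mu\lfloor_B)\lesssim\mu(B)$. So the Main Lemma gives $\int_B|T_\epsilon(\chi_B\mu)|\,d\mu\lesssim\mu(B)$.

Given a cube $Q$ with center $z$ and side length $l$, take $B=B(z,2\sqrt d\,l)\subset4\sqrt d\,Q$. For $x\in Q$ we have the usual estimate
\[
|T_\epsilon(\chi_{\R^d\setminus B}\mu)(x)-T_\epsilon(\chi_{\R^d\setminus B}\mu)(z)|\lesssim\int_{\R^d\setminus B}\frac{l\,d\mu(y)}{|y-z|^{n+1}}+\frac{\mu(B(z,2\epsilon))}{\epsilon^n}\lesssim1.
\]
The second term accounts for the points $y$ that enter only one of the two truncations. Thus Theorem \ref{th:T1} applies with $\rho=4\sqrt d$, and $T_\mu$ is bounded in $L^2(\mu)$.

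\section{Decomposition of $T\mu$}

\begin{lemma}\label{le:kernel}
There are odd $\mathcal C^2$ functions $K_j$, $j\in\Z$, supported in $\{2^{j-2}\le|z|\le2^j\}$, with the following properties:
\begin{enumerate}
\item[(a)] $|\nabla^lK_j|\lesssim2^{-j(n+l)}$ for $l=0,1,2$.
\item[(b)] The sum $\sum_{j>i}K_j(z)$ vanishes for $|z|<2^{i-1}$ and equals $K(z)$ for $|z|>2^i$.
\item[(c)] For every $n$-dimensional linear subspace $V$,
\[
\int_VK_j\,d\H^n=0,\qquad\int_V\nabla K_j\,d\H^n=0,\qquad\int_Vz\,K_j(z)\,d\H^n(z)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\N=n+z\cdot\nabla$, so that $\partial_s\big(e^{ns}h(e^sz)\big)=e^{ns}(\N h)(e^sz)$ for any function $h$. Define
\[
W(z)=-\frac12\int_\R e^{-|s|}\,e^{ns}K(e^sz)\,ds.
\]
Integrating by parts, we get
\[
\N W(z)=-\frac12\int_\R\operatorname{sgn}(s)\,e^{-|s|}\,e^{ns}K(e^sz)\,ds,\qquad(\N^2-1)W=K.
\]
The dilates $e^{ns}K(e^s\,\cdot)$ all satisfy \eqref{eq:kernel}, so $W$ and $\N W$ belong to $\mathcal K^n(\R^d)$ with constant $C_K$.

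Take a smooth radial function $\psi$ with $\chi_{B(0,1/2)}\le\psi\le\chi_{B(0,1)}$. Put $\psi_j(z)=\psi(2^{-j}z)-\psi(2^{1-j}z)$ and
\[
K_j=(\N^2-1)(\psi_jW)=\psi_jK+2(z\cdot\nabla\psi_j)\,\N W+\big((z\cdot\nabla)^2\psi_j\big)\,W.
\]
The last expression shows that $K_j$ is odd and $\mathcal C^2$, and that it satisfies (a) and (b).

For $z\ne0$, the function $s\mapsto e^{ns}K_j(e^sz)$ is the image under $\partial_s^2-1$ of a compactly supported function. Hence it is orthogonal to $e^{s}$ and to $e^{-s}$, that is,
\[
\int_0^\infty K_j(\lambda z)\,\lambda^n\,d\lambda=0,\qquad\int_0^\infty K_j(\lambda z)\,\lambda^{n-2}\,d\lambda=0.
\]
Differentiating the second identity in $z$ gives $\int_0^\infty(\nabla K_j)(\lambda z)\,\lambda^{n-1}\,d\lambda=0$. The last two integrals in (c) now vanish by polar coordinates in $V$. The first vanishes because $K_j$ is odd.
\end{proof}

We set
\[
f_j=K_j*\mu,\qquad\Gamma_j=\Big(\sum_{B\in\B_j}\gamma_B^2\Big)^{1/2}.
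\]
If $2^{i-1}\le\epsilon<2^i$, then Lemma \ref{le:kernel} and the growth condition give the pointwise bound
\begin{equation}\label{eq:truncation}
\Big|T_\epsilon\mu-\sum_{j>i}f_j\Big|\lesssim c_0.
\end{equation}
On $\supp\mu$, only finitely many terms of this sum are non-zero.

\section{The estimate of $\|f_j\|_{L^2(\mu)}$}

Let $\{\eta_B\}_{B\in\B_j}$ be a smooth partition of unity with $\supp\eta_B\subset B$, $0\le\eta_B\le1$ and $|\nabla\eta_B|\lesssim2^{-j}$. Then
\[
f_j=\sum_{B\in\B_j}(g_B+g_B^0),\qquad\text{where}\quad g_B=\eta_B\,\big(K_j*(\mu-\sigma_B)\big),\quad g_B^0=\eta_B\,(K_j*\sigma_B).
\]

\begin{lemma}\label{le:pieces}
Let $B\in\B_j$ and $r=2^j$. Then, on all of $\R^d$,
\begin{gather}
|g_B|\lesssim\alpha_B,\qquad|g_B(x)-g_B(\tilde x)|\lesssim\alpha_B\Big(\frac{|x-\tilde x|}r\Big)^{1/2},\label{eq:holder}\\
|g_B^0|\lesssim c_B\min\Big(\frac{\ell_B}r,\frac{\ell_B^2}{r^2}\Big),\qquad|\nabla g_B^0|\lesssim\frac{c_B\,\ell_B}{r^2}.\label{eq:flatpart}
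\end{gather}
In particular, $\|f_j\|_{L^2(\mu)}\lesssim\Gamma_j$.
\end{lemma}

\begin{proof}
Assume $r=1$, and let $x,\tilde x\in B$ with $0<|x-\tilde x|\le1$. Apply Lemma \ref{le:flat}(a) first to $\varphi=K_j(x-\cdot)$ with $\delta=1$, and then to $\varphi=K_j(x-\cdot)-K_j(\tilde x-\cdot)$ with $\delta=|x-\tilde x|^{1/2}$. This shows that $K_j*(\mu-\sigma_B)$ satisfies the bounds \eqref{eq:holder} in $B$. Multiplying by $\eta_B$ gives \eqref{eq:holder}.

The first and second derivatives of $K_j*\sigma_B$ are bounded by $Cc_B$. By Lemma \ref{le:kernel}(c), this function and its gradient vanish on $L_B$. So \eqref{eq:flatpart} follows from Taylor's formula.

The last assertion follows from these bounds, Lemma \ref{le:flat}(c) and bounded overlap.
\end{proof}

\section{The estimate of $\langle f_i,f_j\rangle_\mu$}

Write $\langle f,h\rangle_\mu=\int fh\,d\mu$, and let $\osc_\rho h(y)$ be the supremum of $|h(x)-h(\tilde x)|$ over $x,\tilde x\in B(y,\rho)$. The next lemma expresses the cancellation of $f_i$.

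\begin{lemma}\label{le:cancel}
Let $\rho=(C_1+2)2^i$. For every bounded Borel function $h$ on $\R^d$,
\[
|\langle f_i,h\rangle_\mu|\lesssim\Gamma_i\,\|\osc_\rho h\|_{L^2(\mu)}.
\]
\end{lemma}

\begin{proof}
Assume $2^i=1$. Fix an even function $\omega\in\mathcal C_c^\infty(B(0,1))$ with $\omega\ge0$ and $\int\omega=1$. Since $K_i$ is odd,
\[
\omega*(f_i\mu)(x)=\frac12\iint\big(\omega(x-y)-\omega(x-z)\big)K_i(y-z)\,d\mu(y)\,d\mu(z)=-\Div v(x),
\]
where
\[
v(x)=\iint\Psi_x\,d\mu\,d\mu,\qquad\Psi_x(y,z)=\frac12\,(y-z)K_i(y-z)\int_0^1\omega\big(x-z-s(y-z)\big)\,ds.
\]

Let $x\in B\in\B_i$, and let $V$ be the direction of $L_B$. Changing variables to $p=y-z\in V$ and $z+sp\in L_B$, and using Lemma \ref{le:kernel}(c), we get
\[
\iint\Psi_x\,d\sigma_B\,d\sigma_B=\frac{c_B^2}2\int_{L_B}\omega(x-z)\,d\H^n(z)\int_Vp\,K_i(p)\,d\H^n(p)=0.
\]
So $v(x)$ is the integral of $\Psi_x$ against $(\mu-\sigma_B)\otimes\mu+\sigma_B\otimes(\mu-\sigma_B)$. The function $\Psi_x$ has bounded $\mathcal C^2$ norm and compact support in $3B\times3B$. Hence Lemma \ref{le:flat}(a) gives $|v(x)|\lesssim\alpha_BM_B$.

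Now write
\[
\langle f_i,h\rangle_\mu=\langle f_i,h-\omega*\omega*h\rangle_\mu+\int\nabla(\omega*h)\cdot v\,dx.
\]
Since $|h-\omega*\omega*h|\le\osc_\rho h$, Lemma \ref{le:pieces} takes care of the first term. On a ball $B\in\B_i$, the gradient of $\omega*h$ is bounded by a multiple of the oscillation of $h$ in $2B$. That oscillation is at most $o_B:=\inf_{C_1B}\osc_\rho h$. By Lemma \ref{le:flat}(b) and (c), the second term is therefore bounded by a multiple of
\[
\sum_{B\in\B_i}\alpha_BM_B\,o_B\lesssim\Big(\sum_{B\in\B_i}\alpha_B^2M_B\Big)^{1/2}\Big(\sum_{B\in\B_i}\mu(C_1B)\,o_B^2\Big)^{1/2}\lesssim\Gamma_i\,\|\osc_\rho h\|_{L^2(\mu)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:quasi}
For all $i,j\in\Z$, we have $|\langle f_i,f_j\rangle_\mu|\lesssim2^{-|i-j|/2}\,\Gamma_i\,\Gamma_j$.
\end{lemma}

\begin{proof}
Let $i\le j$, $r=2^j$ and $\rho=(C_1+2)2^i$. If $\rho>r$, the estimate follows from Lemma \ref{le:pieces} and the Cauchy-Schwarz inequality. Otherwise we split $f_j=h_1+h_2$, where
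\[
h_1=\sum_{B\in\B_j}g_B^0\,\chi_{\{\ell_B\le2\rho\}},\qquad h_2=\sum_{B\in\B_j}\big(g_B+g_B^0\,\chi_{\{\ell_B>2\rho\}}\big).
\]
By \eqref{eq:flatpart}, each term of $h_1$ is at most $Cc_B\rho\,\ell_B/r^2$ in absolute value. The oscillation of $g_B^0\chi_{\{\ell_B>2\rho\}}$ in $B(y,\rho)$ is also at most $Cc_B\rho\,\ell_B(y)/r^2$. Indeed:
\begin{itemize}
\item if $\ell_B(y)\le\rho$, the function vanishes in that ball;
\item if $\rho<\ell_B(y)\le3\rho$, it is bounded there by $Cc_B\rho^2/r^2$;
\item if $\ell_B(y)>3\rho$, it coincides there with $g_B^0$, and we use the gradient bound in \eqref{eq:flatpart}.
\end{itemize}
Only the balls $B$ with $y\in2B$ can contribute to $\osc_\rho h_2(y)$. Taking \eqref{eq:holder} into account, we obtain
\[
|h_1|+\osc_\rho h_2\lesssim\Big(\frac\rho r\Big)^{1/2}\sum_{B\in\B_j}\Big(\alpha_B+c_B\frac{\ell_B}r\Big)\chi_{2B}.
\]
By Lemma \ref{le:flat}(c), the $L^2(\mu)$ norm of the right-hand side is at most $C2^{(i-j)/2}\,\Gamma_j$. To finish, estimate $\langle f_i,h_1\rangle_\mu$ by Lemma \ref{le:pieces} and $\langle f_i,h_2\rangle_\mu$ by Lemma \ref{le:cancel}.
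\end{proof}

\section{The proof of the main lemma}

By \eqref{eq:truncation}, Lemma \ref{le:quasi} and \eqref{eq:packing},
\[
\|T_\epsilon\mu\|_{L^2(\mu)}^2\lesssim c_0^2\|\mu\|+\sum_{i,j\in\Z}2^{-|i-j|/2}\,\Gamma_i\,\Gamma_j\lesssim c_0^2\|\mu\|+\sum_{B\in\B}\gamma_B^2\lesssim c_0^2\|\mu\|+\J(\mu).
\]
This proves Lemma \ref{le:main}, and with it Theorem \ref{th:main}. \qed

\end{document}
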